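\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{}[section]
\title{A short proof of the injectivity of the symmetric map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Teixidor i Bigas proved that the product map
$$S^2H^0(C,L)\rightarrow H^0(C,L^2)$$
has no kernel when $C$ is a generic curve of genus $g$, the degree of
$L$ is at most $g+1$ and the characteristic is not two. We reprove this
by counting the roots of one polynomial in one variable. The argument
also covers characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

Much of the projective geometry of a curve $C$ is governed by the way
sections of line bundles multiply. For instance, the quadrics containing
the image of $C$ under a linear series $|L|$ form the kernel of
$$S^2H^0(C,L)\rightarrow H^0(C,L^2).$$
The Strong Maximal Rank Conjecture asks how this kernel behaves when $C$
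is generic and $L$ is arbitrary (see \cite{FO}, and \cite{L}, \cite{R}
for recent work). The aim of this note is an elementary proof that the
kernel vanishes in low degree.

Throughout, $S^2V$ is the space of quadratic polynomials in a basis of
$V$. A statement holds for a generic curve if it holds on a dense open
subset of the moduli space $M_g$.

\begin{Thm}\label{main} {\bf Theorem}
Over an algebraically closed field $k$ of any characteristic, a generic
curve $C$ of genus $g$ has the following property: for every line bundle
$L$ on $C$ with $\deg L\le g+1$, the product map
$$S^2H^0(C,L)\rightarrow H^0(C,L^2)$$
is injective.
\end{Thm}

In characteristic different from two, this is the main theorem of
Teixidor i Bigas \cite{T}, who also showed that the bound is sharp for
even $g\ge 4$ (see \ref{example}). Her proof, modelled on \cite{EH2},
uses limit linear series on a chain of elliptic and rational curves. It
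follows the order of vanishing of a relation along the chain by means of
adapted bases, with additional arguments in degrees $g$ and $g+1$.
Farkas \cite[Section 5]{F} proved a companion result for the Gaussian
map and expressed both in terms of $C\times C$. Relations of rank at
most four can be excluded with the Brill--Noether theorem
\cite[Section 2]{FO}.

We use instead the irreducible curve obtained from $\mathbb P^1$ by
gluing $a_i$ to $qa_i$ for $i=1,\dots,g$, with the same ratio $q$ at all
the nodes. A quadratic relation in degree $d$ produces a non-zero
polynomial of degree at most $2d-2$ with at least $2g+2$ roots, so that
$d\ge g+2$. This is done in Section 2. Section 3 is a routine
specialization. Apart from basic facts on flat families and Picard
schemes, it uses only that stable curves can be smoothed and that $M_g$
is irreducible \cite{DM}.

Specialization to rational nodal curves goes back to Castelnuovo and
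Severi, and its treatment with torsion-free sheaves follows Kleiman
\cite{K}. The root count was suggested by the Wronskian argument of
Eisenbud and Harris on cuspidal rational curves \cite{EH1}. The common
ratio $q$ is a multiplicative version of the common step used with
discrete Wronskians in Schubert calculus, after Mukhin, Tarasov and
Varchenko (see \cite[Section 3]{G}).

\section{The case of a rational nodal curve}

Fix $q\in k^*$ that is not a root of unity. Let $g\ge 0$ and let
$a_1,\dots,a_g\in k^*$ lie in distinct cosets of the subgroup
$q^{\mathbb Z}$. Identifying $a_i$ with $qa_i$ in $\mathbb P^1$ for each
$i$ gives an irreducible curve of arithmetic genus $g$ with $g$ nodes.
We call it a {\it $q$-curve}.

A line bundle of degree $d$ on a $q$-curve is obtained from
$\mathcal O_{\mathbb P^1}(d)$ by identifying the fibers at $a_i$ and
$qa_i$. Hence there are constants $\lambda_i\in k^*$ such that its
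sections are the polynomials $p(x)$ of degree at most $d$ with
$p(qa_i)=\lambda_ip(a_i)$ for all $i$.

\begin{Thm}\label{nodal} {\bf Proposition}
Let $N$ be a line bundle of degree $d$ on a $q$-curve of genus $g$. If
linearly independent sections $s_0,\dots,s_r$ of $N$ satisfy a
non-trivial quadratic relation, then $d\ge g+2$.
\end{Thm}

\begin{proof}
Regard $s=(s_0,\dots,s_r)$ as a vector of polynomials of degree at most
$d$. We have
$$s(qa_i)=\lambda_is(a_i),\qquad Q(s(x))=0,$$
where $Q$ is a non-zero quadratic form. Let
$B(u,v)=Q(u+v)-Q(u)-Q(v)$ be its bilinear form. Then $B\ne 0$. Otherwise
the characteristic would be two and $Q$ would be the square of a linear
form, which would give a linear relation among the $s_j$.

The products $s_i(x)s_j(y)$ are linearly independent, so
$B(s(x),s(y))\neq 0$. As a polynomial in $y$ over $k(x)$, it cannot
vanish at all of the distinct elements $qx,q^2x,\dots$. Put
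$$f_j(x)=B\bigl(s(x),s(q^jx)\bigr)$$
and let $m$ be the least positive integer with $f_m\ne 0$. We shall
count the roots of $f_m$. Since $Q$ vanishes on $s(x)$ and on $s(q^mx)$,
for every $\lambda\in k$ we have
\begin{equation}\label{chord}
Q\bigl(s(q^mx)-\lambda s(x)\bigr)=-\lambda f_m(x).
\end{equation}
For $\lambda=1$, the entries of $s(q^mx)-\lambda s(x)$ are divisible by
$x$. For $\lambda=q^{md}$, they have degree at most $d-1$. As $Q$ is
quadratic, it follows that
$$x^2\mid f_m\qquad\text{and}\qquad \deg f_m\le 2d-2.$$

Each node provides two further roots. If $m=1$, the entries of
$s(qx)-\lambda_is(x)$ vanish at $a_i$. By (\ref{chord}), $(x-a_i)^2$
then divides $f_1$.

If $m\ge 2$, put $b_i=q^{1-m}a_i$. Since $f_{m-1}=0$,
\begin{align*}
f_m(a_i)&=\lambda_i^{-1}B\bigl(s(qa_i),s(q^ma_i)\bigr)
         =\lambda_i^{-1}f_{m-1}(qa_i)=0,\\
f_m(b_i)&=B\bigl(s(b_i),s(qa_i)\bigr)
         =\lambda_iB\bigl(s(b_i),s(a_i)\bigr)
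         =\lambda_if_{m-1}(b_i)=0.
\end{align*}
The $2g$ points $a_i,b_i$ are distinct by the choice of $q$ and of the
$a_i$.

In both cases $f_m$ has at least $2g$ non-zero roots, counted with
multiplicity. Therefore $2g+2\le \deg f_m\le 2d-2$.
\end{proof}

\section{The case of a generic curve and sharpness of the bound}

A line bundle on a smooth curve may specialize to a sheaf that is not
locally free. The following well-known lemma deals with this
possibility.

\begin{Thm}\label{sheaf} {\bf Lemma}
Let $F$ be a non-zero coherent subsheaf of a line bundle on a $q$-curve
$X$. Then $F=\nu_*N$, where $\nu:X'\rightarrow X$ is the normalization
of $X$ at some (possibly none) of its nodes and $N$ is a line bundle on
$X'$. The curve $X'$ is again a $q$-curve.
\end{Thm}

\begin{proof}
The sheaf $F$ is invertible away from the nodes. Let $A$ be the local
ring at a node and $\tilde A$ its normalization. Identify the stalk of
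$F$ with a non-zero ideal $I\subset A$. As $I$ is not the union of two
proper subspaces, some $u\in I$ has the least order of vanishing among
elements of $I$ on both branches at once. Then
$A\subset u^{-1}I\subset\tilde A$. Since $\dim_k\tilde A/A=1$, either
$I=uA$ or $I=u\tilde A$. Normalize the nodes at which the second case
occurs. This amounts to discarding some of the $a_i$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
If $g\le 1$, then $h^0(L)\le 2$, and the result holds because a binary
quadratic form is a product of linear forms. Assume $g\ge 2$. Call a
smooth curve {\it good} if it has the property in the theorem.

We first recall why goodness is an open condition. Take a family of
smooth curves. Working \'etale locally, we may assume that it has a
section $P$. Fix $n\gg 0$. The pairs $(L,V)$ with $\deg L=d$ and
$V\subset H^0(L)$ of dimension $r+1$ form a closed subscheme of the
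Grassmann bundle of subspaces of $H^0(L(nP))$ over the relative
$\operatorname{Pic}^d$. This subscheme is proper over the base. On it,
$S^2V\rightarrow H^0(L^2(2nP))$ is a map of vector bundles, so the locus
where it has a kernel is closed and has closed image in the base. The
union of these images for $0\le r\le d\le g+1$ is the set of points
whose geometric fiber is not good.

As $M_g$ is irreducible \cite{DM}, it now suffices to find one good
curve over some algebraically closed extension of $k$. In particular, we
may enlarge $k$ so that it contains elements $q,a_1,\dots,a_g$ that are
algebraically independent over the prime field. Let $X$ be the
corresponding $q$-curve. It is stable, so it is the special fiber of a
flat projective family $\mathcal X$ over $\mathcal O=k[[t]]$ whose
generic fiber $C$ is smooth \cite[Section 1]{DM}. We show that $C$ is
good over the algebraic closure of $k((t))$.

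Suppose that the product map has a kernel for a line bundle $L$ of
degree at most $g+1$. After a finite base change, which replaces
$\mathcal O$ by a ring of the same form, $L$ is defined on $C$. Write
$L=H|_C(-D)$, with $H$ a sufficiently ample line bundle on $\mathcal X$
and $D$ an effective divisor on $C$. The scheme-theoretic closure
$\mathcal D$ of $D$ in $\mathcal X$ is finite and flat over
$\mathcal O$. Hence $\mathcal F=\mathcal I_{\mathcal D}\otimes H$ is a
flat extension of $L$, its restriction $F$ to $X$ is a non-zero subsheaf
of $H|_X$, and
$$\chi(F)=\chi(L)=\deg L+1-g\le 2.$$

Choose a basis $\sigma_0,\dots,\sigma_r$ of the free $\mathcal O$-module
$H^0(\mathcal F)$. It is also a basis of $H^0(C,L)$, so it satisfies a
non-trivial quadratic relation. Scale the relation so that its
coefficients lie in $\mathcal O$ and are not all divisible by $t$. It
holds in the torsion-free module $H^0(\mathcal X,H^2)$. Setting $t=0$,
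we get a non-trivial quadratic relation among the restrictions
$s_0,\dots,s_r\in H^0(F)$. These restrictions are linearly independent,
because $H^0(\mathcal F)/tH^0(\mathcal F)$ injects into $H^0(F)$.

By \ref{sheaf}, $F=\nu_*N$ for a line bundle $N$ on a $q$-curve $X'$ of
some genus $g'$. The $s_j$ are independent sections of $N$. They satisfy
the same relation, as this can be checked on the dense open set where
$N$ and $H|_X$ agree. But $\chi(N)=\chi(F)\le 2$, that is,
$\deg N\le g'+1$. This contradicts \ref{nodal}.
\end{proof}

We end with the example of \cite{T}, taking the two pencils used there
to be equal.

\begin{Thm}\label{example} {\bf Example}
Every smooth curve of even genus $g$ carries a line bundle of degree
$g+2$ whose product map has a non-zero kernel.
\end{Thm}

\begin{proof}
A smooth curve of genus $g$ has a pencil of degree $e$ whenever
$2e\ge g+2$ \cite{KL}. So there is a line bundle $M$ of degree $g/2+1$
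with independent sections $u,v$. As $u/v$ is not constant, the sections
$z_0=u^2$, $z_1=uv$, $z_2=v^2$ of $M^2$ are independent. They satisfy
$z_0z_2-z_1^2=0$.
\end{proof}

\end{document}
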